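\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\eps{{\varepsilon}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diag{\operatorname{diag}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{conjecture}[theorem]{Conjecture}
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Undecidability of spectral sets]{Graph spectra: Prescribed gaps and the undecidability of spectral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a closed set $K\subset\R$ spectral if infinitely many finite connected graphs have all their adjacency eigenvalues in $K$. We show that no algorithm can decide whether a finite union of intervals with rational endpoints is spectral, even for graphs of maximum degree three.

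This follows from a structure theorem. For every finitely presented group $\Gamma$ there are such a set $K$ and a finite graph $Y$ for which the connected graphs with spectrum in $K$ are, with finitely many exceptions, exactly the covers of $Y$ given by the subgroups of $\Gamma$. One can keep $K$ within any neighbourhood of $[-3/\sqrt2,3/\sqrt2]$, and this constant is best possible.
\end{abstract}

\maketitle

\noindent{\it Key words: Graph eigenvalues, spectral sets, gap sets, covering graphs, undecidability.}

\section{Introduction}

The subject of this paper is the following notion.

\begin{definition}[Spectral sets]\label{spec-def}
Let $G$ be a simple graph of bounded degree, finite or infinite. We write $\Spec G$ for the spectrum of its adjacency operator $A$ on $\ell^2(V(G))$.
\begin{itemize}
\item A closed set $K\subset\R$ is \emph{spectral} if there are infinitely many finite connected graphs $G$ with $\Spec G\subset K$.
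\item A \emph{rational set} is a finite union of compact intervals with rational endpoints.
\end{itemize}
\end{definition}

The basic example is $[-2,2]$, which contains the spectrum of every cycle. The general problem is to determine which sets are spectral, and to describe the graphs whose spectrum lies in a given set.

For a single interval this is a classical topic, going back to Smith and to Hoffman \cite{Hof}. Smith \cite{Smi} showed that the finite connected graphs with $\|A\|<2$ are the Dynkin diagrams $A_n,D_n,E_6,E_7,E_8$. The graphs with spectrum in $[-2,\infty)$ were described by Cameron, Goethals, Seidel and Shult \cite{CGSS}, and the list of graphs with $\|A\|\le\sqrt{2+\sqrt5}$ was completed by Brouwer and Neumaier \cite{BN}. Woo and Neumaier \cite{WN} determined the possible shapes of a graph whose spectral radius is at most
$$\rho:=3/\sqrt2=2.1213\ldots.$$

Much less is known about sets with several gaps. The analogous question for conjugate sets of algebraic integers has a clean answer. A finite union of intervals contains finitely many such sets if its capacity is less than one (Fekete \cite{Fek}), and infinitely many if its capacity exceeds one (Robinson \cite{Rob}). Koll\'ar and Sarnak \cite{KS}, from whom we take the term ``spectral'', posed the problem of determining the achievable gaps within the class of cubic graphs. They showed that every point of $[-3,3)$ lies in some gap, and found restrictions beyond the capacity bound. The cubic graphs with the particular gap $(-1,1)$ have since been classified by Guo and Royle \cite{GR}.

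Our first result says that, when the graphs are not required to be regular, there is no effective criterion at all.

\begin{theorem}[Undecidability]\label{undec}
There is no algorithm which decides whether a given rational set $K$ is spectral. This remains true if $K$ is required to lie in $[-\rho-\delta,\rho+\delta]$ for a fixed $\delta>0$, and also if only graphs of maximum degree three are allowed in Definition \ref{spec-def}.
\end{theorem}

The usual way to produce a spectral set is to find an infinite periodic graph with the desired gaps and pass to its finite quotients; this is the source of several examples in \cite{KS}. Our second result shows that the gaps of a periodic graph need not be achievable by large finite graphs of any kind.

\begin{theorem}[Gaps that need an infinite graph]\label{infinite}
There is a rational set which is not spectral, but which contains the spectrum of an infinite connected graph with finitely many orbits of vertices under its automorphism group.
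\end{theorem}

Both theorems come from an exact description of the graphs with spectrum in certain sets. Let $Y$ be a finite connected graph equipped with a surjection $\pi_1(Y)\to\Gamma$. A \emph{$\Gamma$-cover} of $Y$ is a connected covering graph whose monodromy factors through $\Gamma$. Such covers correspond to conjugacy classes of subgroups of $\Gamma$, and the degree of the cover is the index of the subgroup.

\begin{theorem}[Universality]\label{main}
Given a finite presentation of a group $\Gamma$ and a rational $\delta>0$, one can compute a finite connected graph $Y$ with all degrees $2$ or $3$, a surjection $\pi_1(Y)\to\Gamma$, and a rational set $K\subset[-\rho-\delta,\rho+\delta]$ such that:
\begin{itemize}
\item[(i)] every $\Gamma$-cover of $Y$ has its spectrum in $K$;
\item[(ii)] apart from finitely many finite graphs, every connected graph with spectrum in $K$ is isomorphic to a $\Gamma$-cover of $Y$.
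\end{itemize}
\end{theorem}

\begin{remark}
The constant $\rho$ is optimal. By \cite{Smi,WN}, a finite connected graph with $\|A\|\le\rho$ has at most one cycle. Hence Theorem \ref{main} fails with $\delta=0$ for every non-cyclic $\Gamma$.
\end{remark}

Undecidability is known for the spectral gap of quantum spin systems \cite{CPW}, and for the local statistics of bounded degree graphs \cite{BCLV,BCV}. In those problems the local rules are part of the input. Here the input is only a set of permitted eigenvalues, without multiplicities, and the task is to extract local rules from it.

We do this in three steps. A narrow interval around $\rho$, together with gaps at $0$ and $2$, forces the graph to consist of long paths meeting in threes. Just below $2$, the spectrum of such a graph is approximated by that of a Schr\"odinger operator whose sites are the paths and whose potential is their length. Finally, when the lengths are far apart, each eigenvalue of this operator is shifted from its unperturbed position by a series that counts closed walks, and prescribing the shift accurately determines the counts.

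The series is Anderson's locator expansion \cite{And}. Generic edge lengths were used to recover a metric graph from its full spectrum by Gutkin and Smilansky \cite{GS}. The infinite graphs that appear in the first step are of the kind studied by Hoffman \cite{Hof} and by McKee and Smyth \cite{MS}.

Our graphs are not regular, and we do not settle the problem for cubic graphs, which is the setting of \cite{KS}. The first step relies on the top eigenvector being concentrated near the vertices of degree three, whereas in a finite regular graph it is constant. We nevertheless expect the same answer.

\begin{conjecture}[Cubic graphs]
There is no algorithm which decides whether a rational set contains the spectra of infinitely many finite connected cubic graphs.
\end{conjecture}

Theorems \ref{undec} and \ref{infinite} are deduced in Section \ref{deduce-sec}. Theorem \ref{main} is proved in Section \ref{main-sec}, except for the walk computation, which is in Section \ref{walk-sec}.

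{\it Notation.} A \emph{branch vertex} is a vertex of degree at least three. We write $\mathcal L(X)$ for the line graph of $X$, and put
$$g(y):=2\cos(\pi/y)\qquad(y\ge1).$$
For operators, $O(\cdot)$ refers to the operator norm, and $S\succ0$ means that $S$ is positive and invertible. We use freely that $\|A\|=\max\Spec G$, and that all degrees are at most $\|A\|^2$.

\section{Proofs of Theorems \ref{undec} and \ref{infinite}}\label{deduce-sec}

We assume Theorem \ref{main} for now, and quote two results from group theory.

\begin{theorem}[Bridson--Wilton \cite{BW}]\label{bw}
There is no algorithm which decides whether a finitely presented group has a proper subgroup of finite index.
\end{theorem}

\begin{theorem}[Higman \cite{Hig}]\label{higman}
There is an infinite finitely presented group with no proper subgroup of finite index.
\end{theorem}

Given a finitely presented group $\Gamma_0$, apply Theorem \ref{main} to $\Gamma=\Gamma_0*\Gamma_0$. If $\Gamma_0$ has no non-trivial finite quotient, then neither does $\Gamma$. The only finite $\Gamma$-cover is then $Y$ itself, and $K$ is not spectral.

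If $\Gamma_0$ has a non-trivial finite quotient $Q$, then $\Gamma$ maps onto $Q*Q$, which is infinite and residually finite. So there are finite $\Gamma$-covers of arbitrarily large degree. They have maximum degree three and spectrum in $K$. Theorem \ref{undec} now follows from Theorem \ref{bw}.

For Theorem \ref{infinite}, apply Theorem \ref{main} to the group in Theorem \ref{higman}. As before, $K$ is not spectral. The cover corresponding to the trivial subgroup is infinite, has spectrum in $K$, and carries an action of $\Gamma$ with finitely many orbits. \qed

\section{Proof of Theorem \ref{main}}\label{main-sec}

All of our spectral estimates use Schur complements. Let $A$ be a bounded self-adjoint operator on $\mathcal H_1\oplus\mathcal H_2$. For real $\lambda\notin\Spec A_{22}$, the \emph{Schur complement on $\mathcal H_1$} is
$$S(\lambda):=\lambda-A_{11}-A_{12}(\lambda-A_{22})^{-1}A_{21}.$$

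\begin{lemma}[Schur complements]\label{schur}
Let $J$ be an interval disjoint from $\Spec A_{22}$, and let $\lambda_0\in J$.
\begin{itemize}
\item[(a)] We have $\lambda_0\in\Spec A$ if and only if $S(\lambda_0)$ is not invertible. Moreover $\dist(\lambda_0,\Spec A)\le\|S(\lambda_0)f\|$ for every unit vector $f\in\mathcal H_1$.
\item[(b)] Every point of $J\cap\Spec A$ is within $\|S(\lambda_0)\|$ of $\lambda_0$.
\item[(c)] Suppose that $J=[\alpha,\beta]$, that $S(\alpha)\prec0\prec S(\beta)$, and that $\|S'\|\le C$ on $J$. If $J\cap\Spec A\subset[\lambda_0-\eps,\lambda_0+\eps]\subset J$, then $\|S(\lambda_0)\|\le C\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (a) is block elimination. For the second, $\lambda_0-A$ maps $(f,(\lambda_0-A_{22})^{-1}A_{21}f)$ to $(S(\lambda_0)f,0)$.

Since $S'\succeq I$, the operator $S(\lambda)$ is definite when $|\lambda-\lambda_0|>\|S(\lambda_0)\|$. This gives (b).

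In (c), the continuous function $\max\Spec S(\lambda)$ is negative at $\alpha$ and does not vanish on $[\alpha,\lambda_0-\eps)$. Hence $S(\lambda_0-\eps)\preceq0$, so $S(\lambda_0)\preceq C\eps$. The lower bound is symmetric.
\end{proof}

\subsection{The base graph}

We first present $\Gamma$ by the short cycles of a cubic graph.

\begin{lemma}[Short cycle presentation]\label{base}
One can compute a finite connected triangle-free cubic graph $X$ and an integer $h\ge6$ such that $\Gamma$ is the quotient of $\pi_1(X)$ obtained by killing all cycles of length at most $h$. In addition, $X$ has a $2$-factor whose cycles have length at most $h$.
\end{lemma}

\begin{proof}
Take a finite connected simplicial complex of positive dimension with fundamental group $\Gamma$. Let $X_0$ be the $1$-skeleton of its barycentric subdivision. Then $\Gamma$ is obtained from $\pi_1(X_0)$ by killing all triangles. This stays true when each vertex is blown up into three mutually adjacent copies. So we may assume that all degrees lie between $5$ and some $\Delta$.

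Replace each vertex of degree $k$ by a $k$-cycle. Replace each edge by a string of $\Delta$ beads, where a bead is $K_{3,3}$ minus an edge. The beads are joined to one another and to the two cycles by single edges, attached at vertices of degree two. The resulting graph $X$ is cubic and triangle-free. The $k$-cycles, with a $6$-cycle in each bead, form a $2$-factor. Killing these $k$-cycles and all cycles inside beads gives back $\pi_1(X_0)$.

The shortest crossing of a string takes $4\Delta+1$ steps. Put $h:=15\Delta+3$. Every triangle of $X_0$ comes from a cycle of $X$ of length at most $h$. Conversely, $h<4(4\Delta+1)$, so a cycle of length at most $h$ is a $k$-cycle, lies in a bead, or projects to a triangle.
\end{proof}

A connected cover of $X$ is thus a $\Gamma$-cover exactly when every lift of every cycle of length at most $h$ is closed.

For each $a\in E(X)$ we fix a residue $r_a$. On each cycle of the $2$-factor, one edge gets $r_a=0$ and the others get $r_a=2$. The edges outside the $2$-factor get $r_a=1$.

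Call an operator $T=D-B$ on $\ell^2(E)$, with $E$ countable and non-empty, \emph{admissible} if:
\begin{itemize}
\item $D$ is bounded and diagonal, with integer entries $D_e$;
\item $B$ is symmetric, with zero diagonal, non-negative integer entries, and row sums at most $4$.
\end{itemize}
Given integers $(d_a)_{a\in E(X)}$, each cover $\tilde X$ of $X$ defines an admissible operator $T_{\tilde X}$ on $\ell^2(E(\tilde X))$. Here $B$ is the adjacency operator of $\mathcal L(\tilde X)$, and $D_e=d_a$ when $e$ lies over $a$.

\begin{proposition}[Recovering a cover from eigenvalue shifts]\label{read}
One can compute positive integers $d_a\equiv r_a\pmod4$, real algebraic numbers $x_a$, and a rational $0<\eta<1$ with the following properties. Write $\mathcal I(s):=\bigcup_a[x_a-s,x_a+s]$.
\begin{itemize}
\item[(i)] If $\tilde X$ is a $\Gamma$-cover of $X$, then $\Spec T_{\tilde X}\subset\mathcal I(\eta/2)$.
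\item[(ii)] Let $T=D-B$ be admissible with $\Spec T\subset\mathcal I(3\eta)$. Then $B$ is the adjacency operator of a simple graph on $E$, and this graph has a covering map $\tau$ onto $\mathcal L(X)$ with $D_e=d_{\tau(e)}$. For each cycle of $X$ of length at most $h$, all lifts of the corresponding cycle of $\mathcal L(X)$ are closed.
\end{itemize}
\end{proposition}

We prove this in Section \ref{walk-sec}. In the rest of this section we make such operators appear in the spectrum of an unweighted graph.

\subsection{The spectrum above $2$}

Let $\Sigma$ be the tree formed by three rays with a common endpoint $o$. The function $2^{-\dist(o,\cdot)/2}$ is a positive summable eigenvector of $\Sigma$ with eigenvalue $\rho$.

\begin{lemma}[Rigidity]\label{rigid}
Let $H$ be an infinite connected graph with a branch vertex. Suppose that $\Spec H\subset(-\infty,2]\cup\{\rho\}$, and that $A$ has no non-zero finitely supported null vector. Then $H\cong\Sigma$.
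\end{lemma}

\begin{proof}
By Smith's theorem, an infinite connected graph with $\|A\|\le2$ is a ray, a two-sided path, or a ray with two leaves attached to its endpoint. Two leaves with a common neighbour give a null vector. So $\rho\in\Spec H$. As $\rho$ is isolated and is the top of the spectrum, it is a simple eigenvalue with a positive eigenvector $f\in\ell^2$.

It follows that $H$ does not have two disjoint, non-adjacent finite subgraphs of spectral radius greater than $2$. Fix one such subgraph and delete it along with its neighbours. Finitely many components remain, and each infinite one is on the list above. Hence $H$ is a finite graph with some pendant rays. Along each ray, $f$ decays by the factor $2^{-1/2}$ at every step.

Suppose first that $H$ has a cycle or at least three pendant rays. Then there is a locally injective homomorphism $\iota:\Sigma\to H$; in the first case, send two of the rays around the cycle in opposite directions. The bounded function $f\circ\iota$ satisfies $A_\Sigma(f\circ\iota)\le\rho\,(f\circ\iota)$. Pairing with the positive eigenvector of $\Sigma$ shows that equality holds everywhere, so $\iota$ is a covering map. The fibre containing $o$ is a single point, so $\iota$ is an isomorphism.

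It remains to exclude trees with one or two pendant rays. Suppose that a finite branch with root $w$ hangs from a vertex $v$, and put $s(w):=f(w)/(\sqrt2f(v))$. The eigenvalue equation at $w$ reads
$$s(w)=\frac1{3-2\sum_{w'}s(w')},$$
where $w'$ runs over the children of $w$. By induction $s(w)$ is a rational number with odd numerator and odd denominator. Also $s(w)\ge1/3$, with equality only if $w$ is a leaf.

If there is one ray, consider the branch vertex at which it is attached. There the other branches satisfy $\frac12+\sum s(w)=\frac32$. By parity their number is odd. So there are three of them and all are leaves, which gives a null vector.

If there are two rays, they lie on a two-sided path $(v_i)$. Let $t_i$ be the sum of $s(w)$ over the side branches at $v_i$, and index so that $t_1$ is the first non-zero term and $t_m$ the last. The ratios $\sigma_i:=f(v_i)/(\sqrt2f(v_{i+1}))$ satisfy
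$$\sigma_0=\frac12,\qquad\sigma_i=\frac1{3-2\sigma_{i-1}-2t_i}.$$
Hence $\sigma_i\ge1/2$, and the same holds for the ratios taken from the other end. The equation at $v_i$ then gives $t_i\le1/2$, so $v_i$ has at most one side branch.

The $2$-adic valuation of $\sigma_i$ is therefore $-1$ for $i=0$, at most $-2$ for $i=1$, positive for $i=2$, and zero for $i\ge3$. The equation at $v_m$ gives $\sigma_{m-1}=1-t_m$, which has positive valuation. So $m=3$, and the equation at $v_2$ becomes
$$\frac1{2(1-t_1)}+t_2+\frac1{2(1-t_3)}=\frac32.$$
This forces $t_1=t_3=1/3$ and $t_2=0$. The function equal to $1$ on the two leaves and $-1$ at $v_2$ is now a null vector, a contradiction.
\end{proof}

Now let $G$ be a connected graph of maximum degree three whose set $V_3$ of branch vertices is non-empty and independent. The components of $G-V_3$ are paths, which we call \emph{threads}. A thread with $\ell-1$ vertices has \emph{length} $\ell$. A finite thread is a \emph{link} if it joins two distinct branch vertices, a \emph{loop} if it joins a branch vertex to itself, and \emph{pendant} otherwise.

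Let $M(\lambda)$ be the Schur complement of $A$ on $\ell^2(V_3)$. For $\lambda=u+u^{-1}$ with $0<u<1$, the resolvent of a thread of length $\ell$ has the entries
\begin{equation}\label{green}
u-(u^{-1}-u)\frac{u^{2\ell}}{1-u^{2\ell}}\qquad\text{and}\qquad(u^{-1}-u)\frac{u^{\ell}}{1-u^{2\ell}}
\end{equation}
from an end to itself and from one end to the other. At $\lambda=\rho$ we have $u=2^{-1/2}$ and $\lambda=3u$. So for distinct $v,w\in V_3$,
\begin{equation}\label{mrho}
\begin{aligned}
\sqrt2\,M(\rho)_{vw}&=-\sum_{\text{links from $v$ to $w$}}\frac{2^{\ell/2}}{2^\ell-1},\\
\sqrt2\,M(\rho)_{vv}&=\sum_{\text{non-loops at $v$}}\frac1{2^\ell-1}-\sum_{\text{loops at $v$}}\frac2{2^{\ell/2}+1}.
\end{aligned}
\end{equation}

\begin{lemma}[Threads are long]\label{long}
There are absolute constants $\eps_0,C_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $G$ be a connected graph with at least two branch vertices such that
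$$\Spec G\subset(-\infty,0)\cup(0,2)\cup[\rho-\eps,\rho+\eps].$$
Then $G$ has maximum degree three, $V_3$ is independent, and the thread lengths are bounded. Every thread has length at least $\log_2(1/\eps)-C_0$, and every link has length at least $2\log_2(1/\eps)-C_0$.
\end{lemma}

\begin{proof}
Fix an integer $R\ge2$. We claim that for $\eps_0$ small, the ball of radius $R$ about any branch vertex is isomorphic to the ball of radius $R$ about $o$ in $\Sigma$.

If not, take rooted counterexamples $G_n$ with $\eps_n\to0$. Their degrees are at most $4$, so a subsequence converges locally to a rooted graph $H$. No Dynkin diagram has two branch vertices, so $\|A_{G_n}\|\ge2$ and hence $\|A_{G_n}\|\to\rho$. As $\rho$ is not an algebraic integer, $H$ is infinite. Finitely supported null vectors and approximate eigenvectors of $H$ can be transplanted to $G_n$. Thus $H$ satisfies the hypotheses of Lemma \ref{rigid}, and $H\cong\Sigma$. This contradiction proves the claim.

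In particular the degrees are at most three, $V_3$ is independent, and all threads have length at least $R$. The lengths are bounded because $2\notin\Spec G$: the indicator of a long stretch of a thread is an approximate eigenvector for $2$.

By \eqref{green}, $M(\lambda)=(\lambda-3u)I+O(u^R)$ for $\lambda\in[2.1,3]$. If $R$ is a large absolute constant, then $M(2.1)\prec0\prec M(3)$. Also $M'=O(1)$ on this interval. Lemma \ref{schur}(c) gives $\|M(\rho)\|=O(\eps)$.

The first line of \eqref{mrho} now gives the bound for links. Every branch vertex meets a link, so none meets both a loop and a pendant thread. The second line therefore gives the bound for the other threads.
\end{proof}

\subsection{The spectrum just below $2$}

A thread of length $\ell$ has the orthonormal eigenvectors, or \emph{modes},
$$i\mapsto\sqrt{2/\ell}\,\sin(\pi ij/\ell)\qquad(1\le j<\ell),$$
with eigenvalues $g(\ell/j)$. The first mode takes the value $\psi(\ell):=\sqrt{2/\ell}\sin(\pi/\ell)$ at both ends. We write $\ell_e$ for the length of a thread $e$, and $N_{ve}\in\{0,1,2\}$ for the number of its ends attached to $v\in V_3$.

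\begin{lemma}[Reduction to first modes]\label{edge}
Let $L$ exceed a suitable absolute constant. Suppose that all threads of $G$ have length at least $L/3$, and that the largest length is $\ell_{\max}<\infty$. Let $y\ge0.7\ell_{\max}$, and let $E$ be the set of threads of length at least $0.9y$. Then the Schur complement of $A$ on the span of the first modes of the threads in $E$ is defined at $\lambda=g(y)$, and equals
\begin{equation}\label{fy}
F(y)=\diag\bigl(g(y)-g(\ell_e)\bigr)+\Psi^*\bigl(I+O(1/L)\bigr)\Psi .
\end{equation}
Here $\Psi_{ve}:=N_{ve}\psi(\ell_e)$ for $v\in V_3$ and $e\in E$, and the implied constant is absolute.
\end{lemma}

\begin{proof}
We first eliminate all the other modes. Each of them has $\ell/j\le0.9y$. The ratio
$$\frac{2-\lambda}{2-g(\ell/j)}=\frac{\sin^2(\pi/2y)}{\sin^2(\pi j/2\ell)}$$
is therefore at most $0.9$. It is also $O(j^{-2})$, since $\ell=O(y)$. Hence
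$$\frac1{\lambda-g(\ell/j)}=\frac{1+O(j^{-2})}{2-g(\ell/j)}.$$

At the spectral parameter $2$, the $j$th mode contributes at most
$$\frac2\ell\cdot\frac{\sin^2(\pi j/\ell)}{4\sin^2(\pi j/2\ell)}\le\frac2\ell$$
in absolute value to each of the resolvent entries at the ends of the thread. Summed over all modes, these entries are $1-1/\ell$ and $1/\ell$. So at the parameter $\lambda$, the eliminated modes contribute $1+O(1/\ell)$ from an end to itself and $O(1/\ell)$ from one end to the other.

After this elimination, the block on $V_3$ is $(\lambda-3)I+O(1/L)=-I+O(1/L)$, which is invertible. The blocks involving the retained modes are unchanged. Eliminating $V_3$ gives \eqref{fy}.
\end{proof}

Both $g'(y)$ and $\psi(y)^2$ equal $2\pi^2y^{-3}(1+O(y^{-2}))$. In particular the second term in \eqref{fy} is $O(y^{-3})$. Taking $y=\ell_e$ and using Lemma \ref{schur}(a), we get an absolute constant $C_1$ such that
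\begin{equation}\label{coarse}
\ell_e\ge0.7\ell_{\max}\quad\Longrightarrow\quad\Spec G\cap g([\ell_e-C_1,\ell_e+C_1])\ne\emptyset.
\end{equation}

For a finer statement, fix $Q$ and let $L$ be large depending on $Q$. Suppose that every thread has length either at most $0.8L$ or within $Q$ of $L$. For $y=L+x$ with $|x|\le Q+6$, the set $E$ consists of the threads of the second kind, and \eqref{fy} becomes
\begin{equation}\label{fine}
\frac{L^3}{2\pi^2}F(L+x)=x-T(G)+O_Q(1/L),\qquad T(G):=\diag(\ell_e-L)-N^*N.
\end{equation}
Here $N$ is restricted to the threads in $E$. We have $\|T(G)\|\le Q+6$. If $E$ is non-empty then $T(G)$ is admissible, since the off-diagonal entries in row $e$ of $N^*N$ add up to at most $\sum_vN_{ve}(3-N_{ve})\le4$. This bound is $2$ unless $e$ is a link.

\subsection{Conclusion of the proof}

Take $d_a,x_a,\eta$ from Proposition \ref{read}. Let $L$ be a multiple of $4$ which is large in terms of these data, of $X$ and of $\delta$. Implied constants in this subsection may depend on them, but not on $L$ or on the graph $G$.

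Let $Y$ be obtained from $X$ by subdividing each edge $a$ into a path with $L+d_a+2$ edges. Put $\eps:=2^{-0.45L}$, $c_1:=0.72$ and $c_2:=0.75$. For $s=1,2$ define
$$K_s:=\bigl\{\lambda\in[-\rho-s\eps,\,g(c_sL)]:|\lambda|\ge\eps/s\bigr\}\ \cup\ g\bigl(L+\mathcal I(s\eta)\bigr)\ \cup\ [\rho-s\eps,\rho+s\eps].$$
The endpoints are computable, and $K_1$ lies in the interior of $K_2$. So we can compute a rational set $K$ with $K_1\subset K\subset K_2\subset[-\rho-\delta,\rho+\delta]$.

\medskip
{\it Proof of (i).} Let $G$ be a $\Gamma$-cover of $Y$. It is a subdivision of a $\Gamma$-cover $\tilde X$ of $X$, and $T(G)=T_{\tilde X}$. We show that $\Spec G\subset K_1$.

By \eqref{mrho}, $\|M(\rho)\|=O(2^{-L/2})\le\eps$. Lemma \ref{schur}(b) shows that the part of $\Spec G$ above $g(\ell_{\max})$ is within $\eps$ of $\rho$. In particular $\|A\|\le\rho+\eps$.

Next suppose that $g(y)\in\Spec G$ with $0.72L\le y\le\ell_{\max}$. Then $F(y)$ is not invertible, so \eqref{fy} gives $y=L+O(1)$. By \eqref{fine}, $y-L$ is within $O(1/L)$ of $\Spec T_{\tilde X}$. Proposition \ref{read}(i) gives $y-L\in\mathcal I(\eta)$.

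It remains to establish the gap at $0$, which is the purpose of the residues $r_a$. The $2$-factor of $X$ gives disjoint cycles in $G$. Each has length $O(L)$, congruent to $2$ modulo $4$, and its branch vertices are at even distances from one another. Let $U_1,U_2$ be the two colour classes of these cycles, with $V_3\subset U_1$. The remaining vertices form a set $U_3$, which induces paths of even order $O(L)$.

We solve $Af=b$ in three steps. The equations at $U_2$ determine $f$ on $U_1$. Those at $U_3$ then determine $f$ on $U_3$. Those at $U_1$ then determine $f$ on $U_2$. Each step inverts biadjacency matrices of cycles of length $2$ modulo $4$, or adjacency matrices of paths of even order. These inverses have entries bounded by $1$, so they have norm $O(L)$. Hence $\|A^{-1}\|=O(L^3)<1/\eps$, and (i) follows.

\medskip
{\it Proof of (ii).} Let $G$ be connected with $\Spec G\subset K_2$. Its degrees are at most $4$. Since $K_2$ misses a neighbourhood of $2$, its paths of vertices of degree two have length bounded in terms of $K_2$. So only finitely many such $G$ have at most one branch vertex, and they are finite. These are the exceptions in (ii).

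Suppose that $G$ has at least two branch vertices. By Lemma \ref{long}, all threads have length at least $L/3$, and $0.8L<\ell_{\max}<\infty$. Apply \eqref{coarse} to a longest thread. The part of $K_2$ in $(g(0.75L),2)$ is $g(L+\mathcal I(2\eta))$, so $\ell_{\max}=L+O(1)$. Now \eqref{coarse} applies to every thread longer than $0.8L$, and shows that it too has length $L+O(1)$.

We may therefore use \eqref{fine}. If $x\in\Spec T(G)$, then Lemma \ref{schur}(a) gives $\dist(g(L+x),\Spec G)=O(L^{-4})$. Hence $x$ is within $O(1/L)$ of $\mathcal I(2\eta)$. So $\Spec T(G)\subset\mathcal I(3\eta)$, and Proposition \ref{read}(ii) provides a map $\tau:E\to E(X)$.

Each $e\in E$ has four distinct neighbours in $E$. Thus $e$ is a link, and all threads that meet its endpoints are in $E$. By connectedness, $E$ contains every thread.

The three threads at a branch vertex are sent by $\tau$ to distinct, pairwise adjacent edges of $X$. Since $X$ is triangle-free, these are the three edges at one vertex. This extends $\tau$ to $V_3$. The two endpoints of a thread $e$ go to different endpoints of $\tau(e)$, because the four neighbours of $e$ have distinct images. So $G$ is a subdivision of a cover of $X$.

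Finally, $d_{\tau(e)}=D_e=\ell_e-L-2$, so $G$ covers $Y$. All lifts of the cycles of $X$ of length at most $h$ are closed, so $G$ is a $\Gamma$-cover. \qed

\begin{remark}
The only ineffective constant in the proof is $\eps_0$. It is absolute, so a rational value for it can be built into the algorithm. Every other threshold, here and in the next section, is computable from the data chosen before it.
\end{remark}

\section{Closed walk computations}\label{walk-sec}

It remains to prove Proposition \ref{read}.

\subsection{Choice of the potential}

For $a\in E(X)$, let $\mathcal P_a$ be the finite set of integer polynomials in variables $(z_b)_{b\ne a}$ which have degree less than $h$ and coefficients of absolute value at most $4^h$. Choose distinct positive integers $n_a$ such that, for every $a$, no non-zero homogeneous member of $\mathcal P_a$ vanishes at
$$z_b=\frac1{n_a-n_b}\qquad(b\ne a).$$
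For fixed $a$ these expressions are algebraically independent functions of the $n_b$. So such integers exist, and can be found by search.

Let $W$ be a large even square, and put
$$d_a:=Wn_a+r_a,\qquad\eta:=W^{1/2-h}.$$
Implied constants below may depend on $X$, $h$ and the $n_a$, but not on $W$ or on the operator. As $\|B\|\le4$, the finite matrix $T_X$ has exactly one eigenvalue within $4$ of $d_a$. We call it $x_a$.

\subsection{The expansion}

Let $T=D-B$ be admissible, and suppose that each $D_e$ is within $5$ of some $d_a$. We call this $a$ the \emph{type} $\tau(e)$ of $e$. For a type $a$ that occurs, let $T_a$ be the block of $T$ on the sites of type $a$, and let $S_a(x)$ be the Schur complement on these sites. The complementary block has no spectrum within $W/2$ of the interval $J_a:=[d_a-20,d_a+20]$. So for $x\in J_a$,
\begin{equation}\label{rough}
S_a(x)=x-T_a+O(1/W),\qquad\|S_a'(x)\|\le2,\qquad\|T_a-d_a\|\le9.
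\end{equation}
For $T=T_X$ the Schur complement is a scalar which vanishes at $x_a$. Hence $x_a=d_a+O(1/W)$, and
\begin{equation}\label{zeta}
\zeta_b:=\frac1{x_a-d_b}=\frac1{W(n_a-n_b)}+O(W^{-2})\qquad(b\ne a).
\end{equation}

Suppose in addition that $T_b=d_bI$ for every type $b$. An \emph{excursion} is a walk $e_0,\dots,e_j$ in the multigraph with adjacency operator $B$, in which $e_0$ and $e_j$ have type $a$ and the other sites do not. Its \emph{weight} is
$$(-1)^j\,z_{\tau(e_1)}\cdots z_{\tau(e_{j-1})}.$$
Let $P_{ef}(z)$ be the total weight of the excursions from $e$ to $f$ with at most $h$ steps. Expanding the resolvent in $S_a$ as a Neumann series in $B$ gives
\begin{equation}\label{expand}
S_a(x_a)=(x_a-d_a)I-\bigl(P_{ef}(\zeta)\bigr)_{e,f}+O(W^{-h}).
\end{equation}
Write $P^X_a$ for the single polynomial that arises when $T=T_X$. In that case \eqref{expand} computes the shift of the eigenvalue:
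\begin{equation}\label{shift}
x_a-d_a=P^X_a(\zeta)+O(W^{-h}).
\end{equation}

\subsection{Proof of Proposition \ref{read}}

Let $\tilde X$ be a $\Gamma$-cover of $X$. A closed walk with at most $h$ steps in $\mathcal L(X)$ traces a loop of length at most $h$ in $X$, passing through the midpoints of its edges. Such a loop is a product of conjugates of cycles of length at most $h$. So all its lifts to $\tilde X$ are closed. It follows that $P_{ef}$ is $P_a^X$ when $e=f$, and zero otherwise.

By \eqref{expand} and \eqref{shift}, $\|S_a(x_a)\|=O(W^{-h})\le\eta/2$. The spectrum of $T_{\tilde X}$ lies in the union of the $J_a$, so Lemma \ref{schur}(b) proves (i).

Now let $T$ be admissible with $\Spec T\subset\mathcal I(3\eta)$. Each $D_e$ is within $4$ of $\Spec T$, so types are defined. By \eqref{rough} we may apply Lemma \ref{schur}(c) on $J_a$, which gives
\begin{equation}\label{pinch}
\|S_a(x_a)\|\le6\eta.
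\end{equation}
In particular $T_a-d_aI=O(1/W)$. This operator has integer entries, so it vanishes. Thus $D_e=d_{\tau(e)}$, and \eqref{expand} is available.

Let $e$ have type $a$. Taking a diagonal entry in \eqref{pinch} and using \eqref{expand} and \eqref{shift}, we find
$$(P_{ee}-P^X_a)(\zeta)=O(\eta).$$
The sign of the weight of an excursion depends only on its degree, and at most $4^j$ walks with $j$ steps start at a given site. Hence $P_{ee}-P_a^X\in\mathcal P_a$. If this polynomial were non-zero, then by \eqref{zeta} and the choice of the $n_b$, its lowest homogeneous part would dominate at $\zeta$. Its value would have size at least $cW^{1-h}=cW^{1/2}\eta$, where $c>0$ is independent of $W$ and $T$. For large $W$ this is impossible, so
$$P_{ee}=P^X_a.$$

The linear terms of this identity say that
$$\sum_fB_{ef}^2\,z_{\tau(f)}=\sum_{b\sim a}z_b,$$
where $b$ runs over the four neighbours of $a$ in $\mathcal L(X)$. So $e$ has exactly one neighbour of each such type, joined to it by a simple edge, and has no other neighbours. Therefore $\tau$ is a covering map onto $\mathcal L(X)$.

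Each excursion counted by $P^X_a$ now has a unique lift starting at $e$, and $P_{ee}$ counts the lifts which end at $e$. There is no cancellation among weights, so all of these lifts are closed. A cycle of $X$ through $a$ of length at most $h$ gives one such excursion. This proves (ii). \qed

\end{document}
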